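\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\proofname}{{\bf Proof}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{{\rm\theenumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\gotl}{\mathfrak{l}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mes}{\operatorname{mes}}

\begin{document}

\begin{center}
{\large\bf A short proof of parabolic H\"older estimates\\ on domains with rough boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
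\end{center}

\begin{quote}
\small
{\sc Abstract}.
We give a short proof of the theorems of Disser, ter Elst and Rehberg on H\"older
continuity in space and time for parabolic mixed boundary value problems on rough
domains. It works in every dimension and starts from the inequalities of Nash and
Poincar\'e and basic semigroup theory. It uses no earlier H\"older estimate, no
De Giorgi or Moser iteration, no maximal regularity and no square root estimate.
For distributional right-hand sides it also removes two hypotheses.
\end{quote}

\section{Introduction}

We consider the problem
\begin{align}
u'-\operatorname{div}(\mu\nabla u)&=f &&\text{in }(0,T)\times\Omega,\label{e-prob}\\
u&=0 &&\text{on }(0,T)\times D,\nonumber\\
\nu\cdot\mu\nabla u&=0 &&\text{on }(0,T)\times\Upsilon,\nonumber\\
u(0)&=u_0 &&\text{in }\Omega,\nonumber
\end{align}
where $\Omega\subset\R^d$ is a bounded domain with outer normal $\nu$, its boundary is
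split into $D$ and $\Upsilon$, and $\mu$ is real, measurable, bounded and elliptic.
Disser, ter Elst and Rehberg \cite[Theorems~3.1 and~4.5]{DER} proved that $u$ is
H\"older continuous in space and time if $f\in L^s((0,T);L^p)$ with $p>\frac d2$, or
$f\in L^s((0,T);W^{-1,q}_D)$ with $q>d$, provided that $s$ is large and $u_0$ lies in
the natural trace space. They need Lipschitz charts only near $\overline\Upsilon$,
together with two density conditions at $D$. We prove both theorems with the full
range of exponents, and we add an endpoint. The second theorem in \cite{DER} also
assumes the Ahlfors--David condition for $D$ and the Kato square root property. We
need neither.

The subject goes back to De Giorgi \cite{DeG}, Nash \cite{Nas} and Moser \cite{Mos},
and the classical parabolic theory is in \cite{LSU}. The proof in \cite{DER} has three
substantial ingredients. These are the Gaussian H\"older kernel bounds of ter Elst and
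Rehberg \cite{ER}, which come from De Giorgi estimates and Campanato spaces, maximal
parabolic regularity, and the $L^p$-theory of the square root from \cite{ABHR}.
B\"ohnlein, Ciani and Egert \cite{BCE} later obtained the kernel bounds in a more
general geometry, by De Giorgi's method and an equivalence theorem. Haller,
Meinlschmidt and Rehberg \cite{HMR} simplified the elliptic part for $d\le4$ by
reducing it to the known H\"older theory of the Dirichlet problem. Their embedding
theorem for fractional powers still uses the square root. Time-dependent coefficients
are treated in \cite{MR} on the basis of \cite{LSU}, and for the pure Dirichlet
problem under a capacity condition we refer to \cite{Har}.

Our proof uses one estimate twice. Let $S$ be the semigroup associated with
\eqref{e-prob}. A single test function shows that $\nabla S_t^*$ has norm
$O(t^{-1/2})$ on $L^p$ for $1<p\le2$. By duality, this replaces the square root theory
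in the treatment of $W^{-1,q}_D$. Together with Nash's bound it also gives a global
maximum estimate. We apply the latter once, to a logarithm of the solution multiplied
by a power of a cut-off function, and obtain the decay of oscillation. The argument is
the same in the interior and at all parts of the boundary, and the equation is never
transformed or reflected. Duhamel's formula then finishes the proof.

The individual devices are known. The gradient inequality is that of Coulhon and
Duong \cite{CD}, whose argument goes back to Stein \cite{Ste}. The maximum estimate is
of Stampacchia's type \cite{Sta}, the logarithmic substitution is Moser's \cite{Mos},
and powers of a cut-off function are absorbed in a similar way in
\cite[Theorem~9.20]{GT}. Treating the time derivative as the right-hand side of an
elliptic equation is due to Auscher \cite{Aus}. As in \cite{BCE}, the geometry enters
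only through a global embedding and local Poincar\'e inequalities. Our contribution is
the way in which these devices are combined.

Section~\ref{s-pre} contains the assumptions and the basic inequalities. In
Section~\ref{s-sgrp} we prove the H\"older estimate for the semigroup. The two main
theorems follow in Sections~\ref{s-Lp} and~\ref{s-Wq}.

\section{Preliminaries}\label{s-pre}

Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded domain, let $D\subset\partial\Omega$
be closed and put $\Upsilon=\partial\Omega\setminus D$. We write $B(x,r)$ for the open
ball and set $\Omega(x,r)=\Omega\cap B(x,r)$. Function spaces are complex and taken
over $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p$. The norm of $C^\kappa$ is the
sum of the supremum norm and the H\"older seminorm. The constant $c$ may change from
line to line.

Let $C_D^\infty$ consist of the restrictions to $\Omega$ of the functions in
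$C_c^\infty(\R^d\setminus D)$. Its closure in $W^{1,p}$ is $W^{1,p}_D$, and
$W^{-1,q}_D$ is the anti-dual of $W^{1,q'}_D$, where $\frac1q+\frac1{q'}=1$. We put
$V=W^{1,2}_D$. Since $\Omega$ is bounded, $V\subset W^{1,q'}_D$ and
$W^{-1,q}_D\subset W^{-1,2}_D$ if $q\ge2$. By approximation, $V$ is invariant under
multiplication by $C_c^\infty(\R^d)$, and $\Psi(v)\in V$ whenever $v\in V$ is real and
$\Psi\in C^1(\R)$ has a bounded derivative and $\Psi(0)=0$. By polarization,
$V\cap L^\infty$ is an algebra.

Let $\mu\colon\Omega\to\R^{d\times d}$ be bounded and measurable, and suppose that
there is a $\underline\mu>0$ with $\mu\xi\cdot\xi\ge\underline\mu|\xi|^2$ almost
everywhere for all $\xi\in\R^d$. The form
\[
\gotl(u,v)=\int_\Omega\mu\nabla u\cdot\nabla\overline v\qquad(u,v\in V)
\]
defines an operator $\ca\colon V\to W^{-1,2}_D$, whose part in $L^2$ we denote by $A$.
We use the following standard facts, which require no regularity of $\Omega$; see
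\cite[Theorem~1.55, Proposition~3.12 and Chapter~4]{Ouh}. The operator $-\ca$
generates an analytic $C_0$-semigroup on $W^{-1,2}_D$, which extends the analytic
semigroup generated by $-A$ on $L^2$. The latter preserves positivity and induces
consistent contraction semigroups on $L^p$ for $p\in[1,\infty]$. We denote all of them
by $S$. For $p\in(1,\infty)$ the semigroup is analytic on $L^p$, with generator
$-A_p$. Hence for each $T>0$ there is a $c>0$ such that
\begin{equation}\label{e-anal}
\|A_pS_t\|_{\cl(L^p)}\le c\,t^{-1}\qquad(0<t\le T).
\end{equation}
The adjoint semigroup $S^*$ belongs to the transposed matrix and has the same
properties.

We now state the geometric hypotheses of \cite{DER}. Let
$E=\{(\tilde x,x_d):|\tilde x|<1,\ |x_d|<1\}$, $E^-=E\cap\{x_d<0\}$ and
$P=E\cap\{x_d=0\}$. Balls and Lebesgue measure in $\R^{d-1}$ are denoted by
$B'(\tilde y,R)$ and $\mes_{d-1}$. The boundary of $\Upsilon$ relative to
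$\partial\Omega$ is $\partial\Upsilon=\overline\Upsilon\cap D$.

\begin{assu}\label{a-1}
Each $x\in\overline\Upsilon$ has an open neighbourhood $U_x$ and a bi-Lipschitz map
$\phi_x$, defined near $\overline{U_x}$, which maps $U_x$, $\Omega\cap U_x$ and
$\partial\Omega\cap U_x$ onto $E$, $E^-$ and $P$, respectively, and $x$ to $0$.
\end{assu}

\begin{assu}\label{a-2}
For some $\alpha>0$ one has $|B(x,r)\setminus\Omega|\ge\alpha|B(x,r)|$ whenever
$x\in D$ and $r\in(0,1]$.
\end{assu}

\begin{assu}\label{a-3}
Each $x\in\partial\Upsilon$ admits constants $c_0\in(0,1)$ and $c_1>0$ with
\[
\mes_{d-1}\{\tilde z\in B'(\tilde y,R):
\dist((\tilde z,0),\phi_x(\Upsilon\cap U_x))>c_0R\}\ge c_1R^{d-1}
\]
whenever $(\tilde y,0)\in\phi_x(\partial\Upsilon\cap U_x)$ and $R\in(0,1]$.
\end{assu}

These three assumptions are in force throughout. They are used only in the next lemma.

\begin{lemma}\label{l-geo}
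There are $c>0$, $L\ge1$ and $r_0\in(0,1]$ with the following properties.
\begin{enumerate}
\item\label{i-nash}
$\|v\|_2\le c\,\|v\|_{W^{1,2}}^{d/(d+2)}\,\|v\|_1^{2/(d+2)}$ for all $v\in V$.
\item\label{i-poin}
Let $x\in\overline\Omega$ and $r\in(0,r_0]$. Then
\[
\int_{\Omega(x,r)}|v|\le c\,r\int_{\Omega(x,Lr)}|\nabla v|
\]
in each of the following two cases:

{\rm(i)} $x\in D$ and $v\in V$;

{\rm(ii)} $B(x,r)\cap D=\emptyset$, and $v\in W^{1,2}$ vanishes on at least half of
$\Omega(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i-nash} We may assume that $v\in C_D^\infty$. Cover $\overline\Omega$ by
$\R^d\setminus\overline\Upsilon$ and finitely many $U_x$, and split $v$ by a
subordinate smooth partition of unity. The first piece lies in $C_c^\infty(\Omega)$.
Each other piece becomes a compactly supported Lipschitz function on $\R^d$ after
composition with $\phi_x^{-1}$ and even reflection in $P$. Apply Nash's inequality
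$\|w\|_2\le c\|\nabla w\|_2^{d/(d+2)}\|w\|_1^{2/(d+2)}$ on $\R^d$ \cite{Nas} to each
piece and add.

\ref{i-poin} We use Poincar\'e's inequality \cite[(7.45)]{GT} in the following form.
If $Q$ is bounded, open and convex, and $G\subset Q$ satisfies
$|G|\ge\delta(\diam Q)^d$, then
\begin{equation}\label{e-convex}
\int_Q|w|\le c(d,\delta)\Big(\int_G|w|+\diam Q\int_Q|\nabla w|\Big)
\qquad(w\in W^{1,1}(Q)).
\end{equation}
By compactness it suffices to treat small $r$ and points $x$ close to a given
$x_0\in\overline\Omega$. In case (i) we may assume that $v\in C_D^\infty$.

Suppose first that $x_0\notin\overline\Upsilon$, so that $Q=B(x,r)$ does not meet
$\overline\Upsilon$. In case (i) the extension of $v$ by zero is smooth on $Q$, and we
take $G=Q\setminus\Omega$, using Assumption~\ref{a-2}. In case (ii) we have
$Q\subset\Omega$, and we take $G=Q\cap\{v=0\}$.

Now suppose that $x_0\in\overline\Upsilon$. Let $\Lambda\ge1$ be a Lipschitz constant
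for $\phi=\phi_{x_0}$ and its inverse. Put $y=\phi(x)$, $R=\Lambda r$,
$w=v\circ\phi^{-1}$ and
\[
Q=B'(\tilde y,R)\times\big(y_d-R,\min(y_d+R,0)\big)\subset E^-.
\]
Then $\Omega(x,r)\subset\phi^{-1}(Q)\subset\Omega(x,2\Lambda^2r)$. The set
$\phi(\Omega(x,r))$ contains $B(y,r/\Lambda)\cap E^-$, so $|\Omega(x,r)|\ge cr^d$. In
case (ii) we can therefore apply \eqref{e-convex} with
$G=\phi(\Omega(x,r)\cap\{v=0\})$.

Since $D$ is closed, case (i) arises only if $x_0\in\partial\Upsilon$. Then $y_d=0$.
We claim that
\[
\Sigma=\{\tilde z\in B'(\tilde y,R):(\tilde z,0)\in\phi(D\cap U_{x_0})\}
\]
satisfies $\mes_{d-1}\Sigma\ge cR^{d-1}$. This is clear if
$B'(\tilde y,R/2)\subset\Sigma$. Otherwise the connected set
$B'(\tilde y,R/2)\times\{0\}$ meets the images of both $D$ and $\Upsilon$, so it
contains a point of $\phi(\partial\Upsilon\cap U_{x_0})$. Assumption~\ref{a-3} at that
point, with radius $R/2$, proves the claim. Take $G=\Sigma\times(-R,0)$. The function
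$w$ is Lipschitz on $\overline Q$ and vanishes on $\Sigma\times\{0\}$. Integration
along vertical segments gives $\int_G|w|\le R\int_G|\nabla w|$, and \eqref{e-convex}
completes the proof.
\end{proof}

We need two smoothing estimates for the semigroup.

\begin{lemma}\label{l-smooth}
Let $T>0$. The following hold for $t\in(0,T]$, with $c$ independent of $t$ and $g$.
\begin{enumerate}
\item\label{i-ultra}
If $p\in[1,\infty]$, then
$\|S_t\|_{\cl(L^p,L^\infty)}+\|S_t^*\|_{\cl(L^1,L^{p'})}\le c\,t^{-\frac d{2p}}$.
\item\label{i-grad}
If $p\in(1,2]$, then $\|S_t^*g\|_{W^{1,p}}\le c\,t^{-1/2}\|g\|_p$ for all $g\in L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i-ultra} This is Nash's argument. Let $g\in L^2$ with $\|g\|_1=1$, and put
$u(t)=e^{-t}S_tg$ and $y(t)=\|u(t)\|_2^2$. Since $\|u(t)\|_1\le1$,
Lemma~\ref{l-geo}\ref{i-nash} and ellipticity give
$y^{1+2/d}\le c\|u\|_{W^{1,2}}^2\le-c\,y'$. Hence $y(t)\le c\,t^{-d/2}$, and so
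$\|S_t\|_{\cl(L^1,L^2)}\le c\,t^{-d/4}$. The same holds for $S^*$. Duality and the
semigroup law give $\|S_t\|_{\cl(L^1,L^\infty)}\le c\,t^{-d/2}$. Interpolate with the
contractivity on $L^\infty$ and dualize.

\ref{i-grad} We may assume that $g$ is real. Put $u=S_t^*g$ and
$\rho=(u^2+\varepsilon^2)^{1/2}$ with $\varepsilon>0$. Then $u\rho^{p-2}\in V$, and the
derivative of this expression with respect to $u$ is at least $(p-1)\rho^{p-2}$.
Therefore
\[
(p-1)\underline\mu\int_\Omega\rho^{p-2}|\nabla u|^2
\le\int_\Omega(A^*u)\,u\rho^{p-2}\le\|A^*u\|_p\,\|u\|_p^{p-1}.
\]
H\"older's inequality gives
$\|\nabla u\|_p^2\le\|\rho\|_p^{2-p}\int_\Omega\rho^{p-2}|\nabla u|^2$. Letting
$\varepsilon\downarrow0$ we obtain $\|\nabla u\|_p^2\le c\|A^*u\|_p\|u\|_p$. Now use
$\|u\|_p\le\|g\|_p$ and \eqref{e-anal} for $S^*$.
\end{proof}

\section{H\"older estimates for the semigroup}\label{s-sgrp}

The spatial exponent in the main theorems is limited by the following notion.

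\begin{definition}
A number $\kappa_*>0$ is \emph{admissible} if for all $p\in(1,\infty)$ and $T>0$ there
is a $c>0$ such that, for all $g\in L^p$ and $t\in(0,T]$, the function $S_tg$ has a
representative with
\begin{equation}\label{e-adm}
|(S_tg)(x)-(S_tg)(x')|\le c\Big(\frac{|x-x'|}{t^{1/2}}\Big)^{\kappa_*}
t^{-\frac d{2p}}\|g\|_p
\qquad(x,x'\in\Omega,\ |x-x'|\le t^{1/2}).
\end{equation}
\end{definition}

In \cite{DER}, the number $\kappa_*$ is instead an exponent for which the kernel $K$ of
$S$ satisfies
\begin{equation}\label{e-gauss}
|K_t(x,y)-K_t(x',y')|\le c\,t^{-d/2}
\Big(\frac{|x-x'|+|y-y'|}{t^{1/2}}\Big)^{\kappa_*}e^{-b|x-y|^2/t}\,e^{\lambda t}
\end{equation}
whenever $|x-x'|+|y-y'|\le t^{1/2}$, with some $b,c,\lambda>0$. Statement~\ref{i-cover}
below shows that our results cover every such exponent. Statement~\ref{i-exist}, which
is the heart of the paper, makes them independent of any kernel bound.

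\begin{theorem}\label{t-sgrp}
\mbox{}
\begin{enumerate}
\item\label{i-exist} There exists an admissible $\kappa_*\in(0,1)$.
\item\label{i-cover} Every $\kappa_*$ for which \eqref{e-gauss} holds is admissible.
\item\label{i-norm} Let $\kappa_*$ be admissible, $\kappa\in(0,\kappa_*]$,
$p\in(1,\infty)$ and $T>0$. Then there is a $c>0$ such that
$\|S_t\|_{\cl(L^p,C^\kappa)}\le c\,t^{-\frac d{2p}-\frac\kappa2}$ for all $t\in(0,T]$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first is the global maximum estimate.

\begin{lemma}\label{l-max}
For each $q\in(d,\infty)$ there is a $c>0$ with the following property. Let
$0\le w\in V$, $a\ge0$ and $F\in L^q(\Omega;\R^d)$, and suppose that
\[
\gotl(w,\psi)\le\int_\Omega(a\psi+F\cdot\nabla\psi)
\qquad\text{for all }0\le\psi\in V\cap L^\infty.
\]
Then $\|w\|_\infty\le c\,(r^{-d}\|w\|_1+r^2a+r^{1-d/q}\|F\|_q)$ for all $r\in(0,1]$.
\end{lemma}

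\begin{proof}
Let $0\le g\in L^\infty$ with $\|g\|_1=1$. For $t\in(0,1]$ the function
$\psi_t=S_t^*g$ is nonnegative, lies in $V\cap L^\infty$ and satisfies
$\|\psi_t\|_1\le1$. By Lemma~\ref{l-smooth},
\[
\|\psi_t\|_\infty\le c\,t^{-d/2},\qquad
\|\nabla\psi_t\|_{q'}\le c\,t^{-1/2}\|\psi_{t/2}\|_{q'}\le c\,t^{-\frac12-\frac d{2q}}.
\]
Hence
\[
-\frac{d}{dt}\int_\Omega w\psi_t=\gotl(w,\psi_t)
\le a+c\,t^{-\frac12-\frac d{2q}}\|F\|_q .
\]
Integrate over $(0,r^2)$, which is possible as $q>d$, and take the supremum over $g$.
\end{proof}

For a bounded real function $u$ and $x\in\overline\Omega$, let $\omega(x,r)$ be the
difference of the essential supremum and the essential infimum of $u$ on
$\Omega(x,r)$. Let $L$ and $r_0$ be as in Lemma~\ref{l-geo}.

\begin{lemma}\label{l-osc}
There is an $\eta\in(0,\frac14]$ with the following property. Let $u\in\dom(A)$ be
real, with $u,Au\in L^\infty$. Let $x\in\overline\Omega$ and $r\in(0,r_0]$, and suppose
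that {\rm(i)} $x\in D$, or {\rm(ii)} $B(x,2Lr)\cap D=\emptyset$. Then
\[
\omega(x,r/2)\le(1-\eta)\,\omega(x,2Lr)+r^2\|Au\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $M$ and $m$ be the essential supremum and infimum of $u$ on $\Omega(x,2Lr)$, and
put $k=\frac12(M+m)$. Replacing $u$ by $-u$ if necessary, we may assume that $k\ge0$ in
case (i), and that $u\le k$ on at least half of $\Omega(x,r)$ in case (ii). Fix
$\varepsilon>r^2\|Au\|_\infty$. The constants below do not depend on $u$, $x$, $r$ or
$\varepsilon$. Put $H=M-k+\varepsilon$ and
\[
\Psi(t)=-\log\big(1-H^{-3}(t-k)_+^3\big)\qquad(t\le M).
\]
On $(-\infty,M]$ we have $\Psi\ge0$ and $0\le\Psi'\le3/(H-(t-k)_+)\le3/\varepsilon$.
Moreover $\Psi''\ge(\Psi')^2$ there, since $e^{-\Psi}$ is concave. Extend $\Psi$ to a
$C^2$-function on $\R$ with bounded first and second derivatives, and put $v=\Psi(u)$.

\medskip\noindent{\bf Step 1.}
Let $\zeta\in C_c^\infty(B(x,2Lr))$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le4/r$. Put
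$n=d+1$ and $\chi=\zeta^n$. Then $\chi v$ and $\chi\Psi'(u)$ lie in $V\cap L^\infty$.
In case (i) this holds because $\Psi(0)=\Psi'(0)=0$, and in case (ii) because
$\chi|_\Omega\in C^\infty_D$. Let $\psi=1$ or $0\le\psi\in V\cap L^\infty$. Testing
$Au$ with $\chi\Psi'(u)\psi\in V$ and using the bounds for $\Psi'$ and $\Psi''$, we find
\[
\int_\Omega\mu\nabla v\cdot\nabla(\chi\psi)+\underline\mu\int_\Omega\chi\psi|\nabla v|^2
\le\int_\Omega(Au)\,\chi\Psi'(u)\psi\le3r^{-2}\int_\Omega\chi\psi .
\]
Since $|\nabla\chi|\le c\,r^{-1}\chi^{1/2}$, Young's inequality absorbs the term
containing $\nabla\chi$. Thus
\begin{equation}\label{e-log}
\int_\Omega\chi\,\mu\nabla v\cdot\nabla\psi
+\frac{\underline\mu}2\int_\Omega\chi\psi|\nabla v|^2
\le c\,r^{-2}\int_{\Omega(x,2Lr)}\psi .
\end{equation}

\medskip\noindent{\bf Step 2.}
Take $\psi=1$, and choose $\zeta$ equal to $1$ on $B(x,Lr)$. Then \eqref{e-log} gives
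$\int_{\Omega(x,Lr)}|\nabla v|^2\le c\,r^{d-2}$. In case (i) we have $v\in V$, and in
case (ii) $v$ vanishes on at least half of $\Omega(x,r)$. So
Lemma~\ref{l-geo}\ref{i-poin} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{e-mean}
\int_{\Omega(x,r)}v\le c\,r^d .
\end{equation}

\medskip\noindent{\bf Step 3.}
Now choose $\zeta$ supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. Put $w=\chi v$
and $F=v\mu\nabla\chi$. Then $0\le w\in V\cap L^\infty$, and \eqref{e-log} shows that
\[
\gotl(w,\psi)\le\int_\Omega(c\,r^{-2}\psi+F\cdot\nabla\psi)
\qquad\text{for all }0\le\psi\in V\cap L^\infty .
\]
Both $w$ and $F$ vanish outside $\Omega(x,r)$, and
\[
|F|^n\le c\,r^{-n}\zeta^{n(n-1)}v^n=c\,r^{-n}w^{n-1}v .
\]
By \eqref{e-mean} we therefore have $\|w\|_1\le c\,r^d$ and
$\|F\|_n\le c\,r^{d/n-1}\|w\|_\infty^{1-1/n}$. Lemma~\ref{l-max} with $q=n$ gives
\[
\|w\|_\infty\le c\,\big(1+\|w\|_\infty^{1-1/n}\big).
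\]
As $\|w\|_\infty$ is finite, it is bounded by a constant $c_*$. So $\Psi(u)\le c_*$ on
$\Omega(x,r/2)$, which means that $u\le k+\sigma H$ there, with
$\sigma=(1-e^{-c_*})^{1/3}<1$. Consequently
\[
\omega(x,r/2)\le k+\sigma H-m\le\tfrac12(1+\sigma)(M-m)+\varepsilon .
\]
Let $\varepsilon\downarrow r^2\|Au\|_\infty$ and take
$\eta=\min(\frac14,\frac{1-\sigma}2)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t-sgrp}}]
\ref{i-exist} Let $u$ be as in Lemma~\ref{l-osc} and put $\delta=(28L^2)^{-1}$. We claim
that
\begin{equation}\label{e-decay}
\omega(x,\delta R)\le(1-\eta)\,\omega(x,R)+R^2\|Au\|_\infty
\qquad(x\in\overline\Omega,\ 0<R\le r_0).
\end{equation}
Write $R=14L^2r$, so that $\delta R=r/2$. If $B(x,2Lr)\cap D=\emptyset$, then
Lemma~\ref{l-osc} applies directly. Otherwise pick $x'\in D\cap B(x,2Lr)$. Then
$B(x,r/2)\subset B(x',3Lr)$ and $B(x',12L^2r)\subset B(x,R)$, so \eqref{e-decay}
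follows from the lemma with centre $x'$ and radius $6Lr$.

The function $W(R)=\omega(x,R)+2R^2\|Au\|_\infty$ is nondecreasing. Since
$1+2\delta^2\le2(1-\eta)$, we infer from \eqref{e-decay} that
$W(\delta R)\le(1-\eta)W(R)$ for $R\le r_0$. Define $\kappa_*\in(0,1)$ by
$\delta^{\kappa_*}=1-\eta$. Then
\begin{equation}\label{e-hoel}
\omega(x,\rho)\le c\,(\rho/R)^{\kappa_*}\big(\|u\|_\infty+R^2\|Au\|_\infty\big)
\qquad(x\in\overline\Omega,\ \rho>0,\ 0<R\le r_0),
\end{equation}
the case $\rho>R$ being trivial. In particular, $u$ has a continuous representative.

Let $p\in(1,\infty)$, let $g\in L^p$ be real and let $t\in(0,T]$. Put $u=S_tg$. Since
$S_{t/2}g\in L^\infty\subset L^2$, we have $u\in\dom(A)$, and
$Au=S_{t/2}A_pS_{t/2}g$. Lemma~\ref{l-smooth}\ref{i-ultra} and \eqref{e-anal} give
\[
\|u\|_\infty+t\,\|Au\|_\infty\le c\,t^{-\frac d{2p}}\|g\|_p .
\]
Now \eqref{e-adm} follows from \eqref{e-hoel} with $R=r_0(t/T)^{1/2}$ and
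$\rho=2|x-x'|$. For complex $g$, consider the real and imaginary parts.

\ref{i-cover} Take $y'=y$ in \eqref{e-gauss}, integrate against $|g(y)|$ and use
$\|t^{-d/2}e^{-b|x-\cdot|^2/t}\|_{p'}\le c\,t^{-\frac d{2p}}$.

\ref{i-norm} The inequality in \eqref{e-adm} remains true with $\kappa$ in place of
$\kappa_*$. Lemma~\ref{l-smooth}\ref{i-ultra} extends it to $|x-x'|>t^{1/2}$ and also
bounds the supremum norm.
\end{proof}

\section{H\"older regularity for data in $L^p$}\label{s-Lp}

Fix $T>0$ and put $J=(0,T)$. Let $(Z,B)$ be either $(L^p,A_p)$ or $(W^{-1,2}_D,\ca)$.
For $u_0\in Z$ and $f\in L^1(J;Z)$, a \emph{solution} of $u'+Bu=f$, $u(0)=u_0$ will
mean a mild solution. This is a function $u\in C(\overline J;Z)$ with
$\int_0^tu\in\dom(B)$ and $u(t)+B\int_0^tu=u_0+\int_0^tf$ for all $t\in\overline J$. By
\cite[Proposition~3.1.16]{ABHN} there is exactly one, namely
\begin{equation}\label{e-duh}
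u(t)=S_tu_0+\int_0^tS_{t-\tau}f(\tau)\,d\tau .
\end{equation}
Integration of the equation shows that every strong solution, and in particular every
solution considered in \cite{DER}, is a mild solution. In view of
Theorem~\ref{t-sgrp}\ref{i-cover}, the next result therefore contains
\cite[Theorem~3.1]{DER}.

\begin{theorem}\label{t-Lp}
Adopt Assumptions {\rm\ref{a-1}--\ref{a-3}} and let $\kappa_*$ be admissible. Let
$p\in(\frac d2,\infty)$, $\kappa\in(0,\kappa_*]$ and $s\in(1,\infty)$, let
\[
\frac d{2p}+\frac\kappa2\le\theta<1-\frac1s ,
\]
and put $\beta=1-\frac1s-\theta$ and $X_{s,p}=(L^p,\dom(A_p))_{1-\frac1s,s}$. Then there
is a $c>0$ such that for all $f\in L^s(J;L^p)$ and $u_0\in X_{s,p}$ the solution of
$u'+A_pu=f$, $u(0)=u_0$ lies in $C^\beta(J;C^\kappa)$ and satisfies
\[
\|u\|_{C^\beta(J;C^\kappa)}\le c\,\big(\|f\|_{L^s(J;L^p)}+\|u_0\|_{X_{s,p}}\big).
\]
\end{theorem}

In particular, $u\in C^{\min(\beta,\kappa)}(J\times\Omega)$. We estimate \eqref{e-duh}
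in a form which also serves for the next section. Let $X$ be a Banach space
continuously embedded in $Z$. Let $X_1=\{g\in X\cap\dom(B):Bg\in X\}$ carry the graph
norm, and put $X_s=(X,X_1)_{1-\frac1s,s}$ for $s\in(1,\infty)$.

\begin{lemma}\label{l-duh}
Let $p\in(1,\infty)$, with $L^p\subset Z$, and let $\gamma\ge0$. Suppose that
$\|S_t\|_{\cl(X,L^p)}\le c\,t^{-\gamma}$ for all $t\in(0,T]$. Let $\kappa_*$ be
admissible, $\kappa\in(0,\kappa_*]$ and
$\gamma+\frac d{2p}+\frac\kappa2\le\theta<1-\frac1s$. Put $\beta=1-\frac1s-\theta$.
Then for all $f\in L^s(J;X)$ and $u_0\in X_s$ the function \eqref{e-duh} satisfies
\[
\|u\|_{C^\beta(J;C^\kappa)}\le c\,\big(\|f\|_{L^s(J;X)}+\|u_0\|_{X_s}\big).
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $\cl(X,C^\kappa)$. For small $\varepsilon>0$ factorize
$S_t=S_\varepsilon S_{t-2\varepsilon}S_\varepsilon$ as $X\to L^p\to L^p\to C^\kappa$. As
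$S$ is analytic on $L^p$, the map $t\mapsto S_t$ is continuously differentiable from
$(0,\infty)$ into $\cl(X,C^\kappa)$. Taking $\varepsilon=t/3$ and using \eqref{e-anal}
and Theorem~\ref{t-sgrp}\ref{i-norm}, we obtain
\begin{equation}\label{e-two}
\|S_t\|\le c\,t^{-\theta},\qquad\|S_t'\|\le c\,t^{-1-\theta}\qquad(0<t\le T).
\end{equation}

Consider the first term in \eqref{e-duh}. By the $K$-method of interpolation, for each
$t\in(0,T]$ there is a decomposition $u_0=g_0+g_1$ with
$\|g_0\|_X+t\|g_1\|_{X_1}\le c\,t^{1-1/s}\|u_0\|_{X_s}$. Since
$S_t'u_0=S_t'g_0-S_tBg_1$, the bounds \eqref{e-two} give
\[
\|S_t'u_0\|_{C^\kappa}\le c\,t^{\beta-1}\|u_0\|_{X_s}.
\]
Integration in $t$ bounds the H\"older seminorm of order $\beta$. Together with
$\|S_Tu_0\|_{C^\kappa}\le c\|u_0\|_X$ it also bounds the supremum.

Let $w(t)$ be the second term in \eqref{e-duh}. As $\theta s'<1$, the integral
converges in $C^\kappa$. Set $S_\tau=0$ for $\tau<0$. For $0\le t<t+h\le T$, H\"older's
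inequality gives
\[
\|w(t+h)-w(t)\|_{C^\kappa}\le\|f\|_{L^s(J;X)}
\Big(\int_{-h}^{T-h}\|S_{\tau+h}-S_\tau\|^{s'}d\tau\Big)^{1/s'}.
\]
Use the first bound in \eqref{e-two} for $\tau<h$ and the second for $\tau>h$. The last
factor is then at most
\[
c\Big(\int_0^{2h}\tau^{-\theta s'}d\tau
+h^{s'}\int_h^\infty\tau^{-(1+\theta)s'}d\tau\Big)^{1/s'}
\le c\,h^{\frac1{s'}-\theta}=c\,h^\beta .
\]
Since $w(0)=0$, this proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t-Lp}}]
Apply Lemma~\ref{l-duh} with $X=Z=L^p$ and $\gamma=0$.
\end{proof}

\section{H\"older regularity for data in $W^{-1,q}_D$}\label{s-Wq}

For $q\in(2,\infty)$ let $\ca_q$ be the part of $\ca$ in $W^{-1,q}_D$. Solutions are
understood as above, with $Z=W^{-1,2}_D$. The following theorem contains
\cite[Theorem~4.5]{DER}, without the Assumptions~4.1 and~4.3 made there.

\begin{theorem}\label{t-Wq}
Adopt Assumptions {\rm\ref{a-1}--\ref{a-3}} and let $\kappa_*$ be admissible. Let
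$q\in(d,\infty)$, $\kappa\in(0,\kappa_*]$ and $s\in(1,\infty)$, let
\[
\frac12+\frac d{2q}+\frac\kappa2\le\theta<1-\frac1s ,
\]
and put $\beta=1-\frac1s-\theta$ and
$X_{s,-1,q}=(W^{-1,q}_D,\dom(\ca_q))_{1-\frac1s,s}$. Then there is a $c>0$ such that for
all $f\in L^s(J;W^{-1,q}_D)$ and $u_0\in X_{s,-1,q}$ the solution of $u'+\ca_qu=f$,
$u(0)=u_0$ lies in $C^\beta(J;C^\kappa)$ and satisfies
\[
\|u\|_{C^\beta(J;C^\kappa)}\le
c\,\big(\|f\|_{L^s(J;W^{-1,q}_D)}+\|u_0\|_{X_{s,-1,q}}\big).
\]
\end{theorem}

All that is needed is the dual form of the gradient estimate.

\begin{lemma}\label{l-dual}
If $q\in(2,\infty)$, then $\|S_t\|_{\cl(W^{-1,q}_D,L^q)}\le c\,t^{-1/2}$ for all
$t\in(0,T]$.
\end{lemma}

\begin{proof}
Let $g\in L^2$. The identity $(S_tf,g)_{L^2}=\langle f,S_t^*g\rangle$ holds for
$f\in L^2$. It extends by density to $f\in W^{-1,2}_D$, because $S_t^*g\in V$ and $S_t$
maps $W^{-1,2}_D$ continuously into $V$. If $f\in W^{-1,q}_D$, then
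Lemma~\ref{l-smooth}\ref{i-grad} with $p=q'$ gives
\[
|(S_tf,g)_{L^2}|\le\|f\|_{W^{-1,q}_D}\|S_t^*g\|_{W^{1,q'}}
\le c\,t^{-1/2}\|f\|_{W^{-1,q}_D}\|g\|_{q'} .
\]
As $L^2$ is dense in $L^{q'}$, the claim follows.
\end{proof}

\begin{rem}
In \cite{DER} the domain of $\ca_q$ is defined as $\{u\in V:\ca u\in W^{-1,q}_D\}$. This
agrees with our definition. Indeed, for such $u$ Lemmas~\ref{l-smooth}\ref{i-ultra}
and~\ref{l-dual} give $u=S_Tu+\int_0^TS_t\ca u\,dt\in L^q\subset W^{-1,q}_D$.
\end{rem}

\begin{proof}[{\bf Proof of Theorem \ref{t-Wq}}]
By Lemma~\ref{l-dual} we may apply Lemma~\ref{l-duh} with $Z=W^{-1,2}_D$,
$X=W^{-1,q}_D$, $p=q$ and $\gamma=\frac12$.
\end{proof}

\end{document}
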